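\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\GL}{GL}

\title{Symmetry groups of all QRT roots and Halphen twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gubbiotti and Shi showed that three particular QRT roots are quasi-translations in affine Weyl groups. We treat all QRT roots of infinite order. They are classified up to birational conjugacy by a ternary cubic form, which also gives their full symmetry group, and they fill exactly $14$ conjugacy classes of $W(E_8^{(1)})$, against $40$ for QRT maps. For arbitrary birational maps of the plane with quadratic degree growth, we determine the possible actions of the symmetry group on the invariant pencil, the possible quasi-translation orders, and which types of maps are reversible.
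\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the symmetries of integrable birational maps of the complex plane. The \emph{symmetry group} $\Sym(f)$ of such a map is the group of all birational maps commuting with $f$. Throughout, QRT maps and roots have infinite order and come from pencils with a smooth member. We write $\MW$ for the Mordell--Weil group of the invariant pencil, and $\Z_n$ for the cyclic group of order $n$.

A symmetric biquadratic $F(x,y)$ is a quadratic form in $(xy,\,x+y,\,1)$. Let $[F]$ be its symmetric $3\times3$ matrix. The \emph{Cayley cubic} of a symmetric pencil $F=\mu F_0+\nu F_1$ is
\begin{equation}\label{eq:chi}
\chi(\lambda;\mu,\nu)=-\tfrac14\det\bigl[F+\lambda(x-y)^2\bigr].
\end{equation}
We prove four theorems.

\begin{theorem}\label{thm:A}
Two QRT roots are birationally conjugate if and only if their Cayley cubics differ by a linear change of $(\mu,\nu)$. The symmetry group of a QRT root is $\MW\rtimes G$, where $G\subset\GL_2(\C)$ is the group of linear changes of $(\mu,\nu)$ preserving $\chi$. The groups $G$ that occur are exactly
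\[
1,\quad \Z_2,\quad \Z_3,\quad \Z_4,\quad \Z_6,\quad S_3 .
\]
The symmetry group of a QRT map also has the form $\MW\rtimes G$. The groups that occur are exactly these six together with $\Z_5$, $\Z_8$, $\Z_9$ and $\Z_{12}$.
\end{theorem}

\begin{theorem}\label{thm:B}
The actions of QRT maps on the Picard group fill exactly $40$ conjugacy classes of quasi-translations in $W(E_8^{(1)})$. A QRT map is birationally conjugate to a QRT root if and only if its class is one of the $14$ in Table~\ref{tab:roots}. For each of these, the table gives the order of the quasi-translation and the affine Weyl type of its centraliser.
\end{theorem}

A map with quadratic degree growth is called a \emph{Halphen twist}. It preserves a unique pencil of curves of genus one. We say that it has \emph{type} $(m,k)$ if this pencil has Halphen index $m$ and the map permutes its members with order $k$. QRT maps and roots have type $(1,1)$. Put
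\[
\begin{aligned}
\mathcal N_1&=\{1,\dots,9,12\},&\mathcal N_2&=\{1,2,3,4,6,8,12\},\\
\mathcal N_3&=\{1,2,3,4,6,9,12\},&\mathcal N_m&=\{1,2,3,4\}\quad(m\ge4).
\end{aligned}
\]

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item[(a)] Halphen twists of type $(m,k)$ exist if and only if $k\in\mathcal N_m$.
\item[(b)] Let $f$ have type $(m,k)$, and let $G(f)$ be the group that $\Sym(f)$ induces on the base of the pencil. Either $G(f)$ is cyclic with order in $\mathcal N_m$, or $m=k=1$ and $G(f)\cong S_3$. For each $m$, all these groups occur. The kernel of $\Sym(f)\to G(f)$ is abelian of rank at most $8$, and at most $4$ if $k>1$. So $\Sym(f)$ has an abelian subgroup of index at most $12$, and this bound is optimal.
\item[(c)] Call $f$ reversible if it is birationally conjugate to $f^{-1}$. Among the types in (a), some twist of type $(m,k)$ is reversible if and only if $k\le2$ or $(m,k)=(1,3)$. All twists of type $(m,k)$ are reversible if and only if $(m,k)$ is $(1,1)$, $(2,1)$ or $(1,2)$.
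\item[(d)] The orders of Halphen twists as quasi-translations in $W(E_8^{(1)})$ are exactly $1,\dots,10,12,14,15,18,20,24,30$.
\end{enumerate}
\end{theorem}

The maps studied by Gubbiotti and Shi \cite{GS} are
\[
\varphi_1(x,y)=\Bigl(y,\frac{xy-1}{2x-y}\Bigr),\qquad
\varphi_2(x,y)=\Bigl(y,\frac{2xy^2-3xy+2x-1}{xy^2-2y^2+3y-2}\Bigr),
\]
which come from reduced Nahm systems, and a family $\psi_s$ with $\psi_0=\varphi_2$. The family is called $\varphi_s$ there, and its pencil is \eqref{eq:ps} below.

\begin{theorem}\label{thm:D}
We have $\Sym(\varphi_1)\cong\Z\times\Z_2$, $\Sym(\varphi_2)\cong\Z\times S_3$ and, for general $s$, $\Sym(\psi_s)\cong\Z^2$. The map $\varphi_1$ belongs to the class $(2,3,4)$ of Table~\ref{tab:roots}. The maps $\varphi_2$ and $\psi_s$, for general $s$, belong to the class $(2,3,3)$.
\end{theorem}

In \cite{GS}, one singular fibre is chosen for each map, and the map is shown to be a quasi-translation in the normaliser of a suitable parabolic subgroup. The resulting symmetry types are $A_2^{(1)}$ and $B_3^{(1)}$, and the extension to all QRT maps and roots is proposed as a programme. Such normalisers act on the Picard lattice and need not commute with the map. For their role in the theory of discrete Painlev\'e equations, see \cite{CDT,DSSW,DFS}. We work instead with two groups that involve no choices: the centraliser of the map, and the centraliser of its action on the Picard group.

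QRT maps were identified with Mordell--Weil translations by Tsuda \cite{Ts} and Duistermaat \cite{Du}. The relation of QRT roots to pencils of conics is in \cite[Chap.~10]{Du}, and the determinant \eqref{eq:chi} goes back to Cayley's work on Poncelet's porism \cite{GH}. Fibre-preserving symmetries and reversors of translations were described in \cite{JRV}. Autonomous maps acting as true translations of $W(E_8^{(1)})$ are studied in \cite{AS}.

By work of Gizatullin and Cantat, the centraliser of a Halphen twist is virtually abelian of rank at most $8$ \cite{Gi,Ca,Zh}. Karayayla \cite{Ka} classified the automorphism groups of rational elliptic surfaces with a section; see also \cite{DM}. For $m=1$ the groups $G(f)$ are subgroups of the groups in his lists, and we too pass to quotient surfaces. What we add is the determination of those that fix a section of infinite order, and the case $m\geq2$. Carstea and Takenawa \cite{CT} sorted integrable maps by the index and by whether the fibres are permuted. Theorem~\ref{thm:C}(a) says exactly which cases exist.

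The paper is organised as follows. Section~\ref{sec:back} collects the published results that we use. In Section~\ref{sec:cubic} we put every QRT root in Weierstrass form and prove the first two statements of Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:weyl}. In Section~\ref{sec:sym} we complete Theorem~\ref{thm:A} and prove Theorem~\ref{thm:C}. Section~\ref{sec:ex} contains the proof of Theorem~\ref{thm:D}, and Section~\ref{sec:con} some closing remarks.

\section{Background material}\label{sec:back}

\subsection{Halphen surfaces}

Every Halphen twist is conjugate to an automorphism of a \emph{Halphen surface} $B$ \cite{Gi,DF}. This is a rational surface with a relatively minimal genus one fibration, given by $|-mK_B|$. For $m=1$ the fibration has a section. For $m\ge2$ it has exactly one multiple fibre, of multiplicity $m$. A birational self-map preserving the fibration is an automorphism. An automorphism is a Halphen twist exactly when its action on $\Pic(B)$ has infinite order.

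\subsection{Rational elliptic surfaces}

We follow \cite{SS}. The Jacobian $J$ of $B$ is a rational elliptic surface with zero section $O$ and Weierstrass model
\[
Y^2=X^3+g_2(\mu,\nu)X+g_3(\mu,\nu),
\]
where $g_2,g_3$ are binary forms of degrees $4$ and $6$. An equation with these degrees is either minimal or defines a constant curve. The automorphisms of $J$ fixing $O$ form the group
\[
\Gamma=\{A\in\GL_2(\C): g_2\circ A=g_2,\ g_3\circ A=g_3\},
\]
which acts on $(\mu,\nu)$ and fixes $X,Y$. The matrix $-I$ is the fibrewise inversion.

A section $P\in\MW$ acts on $J$ and on $B$ by a translation $\tau_P$. It is disjoint from $O$ exactly when its coordinates are forms of degrees $2$ and $3$. We write $[2P]$ for its double in $\MW$. The Shioda--Tate formula and the Euler number $12$ give
\begin{equation}\label{eq:rank}
\operatorname{rank}\MW=\sum_z c_z-4,
\end{equation}
where $c_z=0,1,2$ for a smooth, multiplicative or additive fibre over $z$.

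For $P$ of infinite order, $\tau_P$ is conjugate to a QRT map if and only if $P\cdot O=0$, and every QRT map arises in this way \cite[\S4.3]{Du}.

\subsection{Torsors}

We use Ogg--Shafarevich theory \cite[Chap.~V]{CD}. Since $J$ is rational, local invariants identify the group of torsors under its generic fibre with $\bigoplus_z H_z$. Here $H_z$ is $H_1(J_z,\Q/\Z)$, $\Q/\Z$ or $0$ when the fibre $J_z$ is smooth, multiplicative or additive. A torsor is a rational surface exactly when its class $\xi$ has at most one non-zero component. That component sits at the multiple fibre and has order $m$. Under a base change ramified to order $n$ at a smooth fibre, the local invariant is multiplied by $n$. The identification is $\Gamma$-equivariant, so there is an exact sequence
\begin{equation}\label{eq:aut}
1\to\MW\to\Aut(B)\to\Gamma_\xi\to1,
\end{equation}
where $\Gamma_\xi$ is the stabiliser of $\xi$. For $m=1$ we have $\Aut(J)=\MW\rtimes\Gamma$.

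Suppose that $A\in\Gamma$ fixes $z\in\Pj^1$, with eigenvalue $\varepsilon$ on the corresponding line. It acts on the Weierstrass fibre by $(X,Y)\mapsto(\varepsilon^{-2}X,\varepsilon^{-3}Y)$, and on $H_z$ by the induced map. For a multiplicative fibre, $\varepsilon=\pm1$ and this map is multiplication by $\varepsilon$. Hence $A$ can fix an element of order $m\ge2$ in $H_z$ only if
\begin{equation}\label{eq:loc}
\varepsilon=1\quad\text{or}\quad(\operatorname{ord}\varepsilon,m)\in\{(2,2),(4,2),(3,3)\}.
\end{equation}
If $J_z$ is smooth, this condition is also sufficient.

\subsection{The Weyl group and quasi-translations}

Put $\delta=-K_B$ and $(a,b)=-a\cdot b$. Fix an exceptional class $O$, which is the zero section when $B=J$. Then $L=\{O,\delta\}^\perp$ is the $E_8$ lattice. The isometries of $\Pic(B)$ fixing $\delta$ form the group $W(E_8^{(1)})=L\rtimes W(E_8)$. The factor $W(E_8)$ fixes $O$, and $b\in L$ acts by
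\[
t_b(O)=O+b+\tfrac12|b|^2\delta,\qquad t_b(\beta)=\beta+(b,\beta)\delta\quad(\beta\in L).
\]
Let $w=t_bu$, where $u\in W(E_8)$ has order $N$. Then $w^N=t_{Nv}$, where $v$ is the projection of $b$ to the fixed space of $u$. If $v\ne0$, then $w$ is a \emph{quasi-translation of order $N$}.

On $J$, let $T\subset L$ be the root lattice spanned by the fibre components that do not meet $O$. Then $\MW\cong L/T$, and the height $\hat h(P)$ is the squared length of the projection of $P$ to $T^\perp\otimes\Q$. A translation acts trivially on $L/T$. It permutes the components of each fibre by a special automorphism of the affine Dynkin diagram, that is, one whose linear part lies in the finite Weyl group. So the linear part of a translation lies in $W(T)$.

Finally, we use two classifications. Up to $W(E_8)$, there is one subsystem of $E_8$ of each type $A_n$, $D_n$, $E_n$ with $n\le8$, except that there are two of type $A_7$, exactly one of which spans a primitive sublattice \cite{Dy}. Every root sublattice of $E_8$, other than $7A_1$, $8A_1$ and $D_4+4A_1$, occurs as $T$ with its given embedding \cite{OS}, \cite[Chap.~8]{SS}.

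\section{The Weierstrass form of a QRT root}\label{sec:cubic}

The QRT root of a symmetric pencil is $\varphi(x,y)=(y,x')$, where $x,x'$ are the two roots of $F(\cdot,y)$ on the member through $(x,y)$. It is a product of two involutions with fixed points, so it acts on each smooth member as a translation.

\subsection{The Cayley cubic}

Since $\det[(x-y)^2]=-4$, the cubic $\chi$ is monic in $\lambda$. Define binary forms $a_i$ of degree $i$ by
\begin{equation}\label{eq:ai}
\chi=\lambda(\lambda+a_1)^2+4a_2\lambda+4a_3,
\end{equation}
and consider the curve with marked point
\begin{equation}\label{eq:tate}
Y^2+a_1XY+a_3Y=X^3+a_2X^2,\qquad P=(0,0).
\end{equation}
Its usual invariants are $b_2=a_1^2+4a_2$, $b_4=a_1a_3$, $b_6=a_3^2$ and $b_8=a_2a_3^2$. Substituting them in the discriminant gives
\begin{equation}\label{eq:disc}
\Delta=\tfrac1{16}\,a_3^2\operatorname{disc}_\lambda\chi .
\end{equation}
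The curve $F=0$ is the double cover of the conic $[F]$ branched at its intersection with the conic $[(x-y)^2]$. It is smooth exactly when the first conic is smooth and transversal to the second, that is, when $\Delta\neq0$.

\begin{lemma}\label{lem:cayley}
Over an algebraically closed field of characteristic zero, a smooth symmetric biquadratic with the translation $\varphi$ is isomorphic to \eqref{eq:tate} with the translation by $P$.
\end{lemma}

\begin{proof}
Applying an element of $\mathrm{SL}_2$ to both $x$ and $y$ acts on $(xy,x+y,1)$ with determinant one and fixes the form $(x-y)^2$. So it does not change $\chi$. Scaling $F$ by $\kappa$ scales $a_i$ by $\kappa^i$, which does not change \eqref{eq:tate} up to isomorphism.

Take a ramification point of $x$ as the origin, and let $\varphi$ be the translation by $P'$. We have $y=x\circ\varphi$. Therefore $2P'\ne0$, since otherwise $y$ would be a function of $x$. After a M\"obius transformation, $x$ is thus the $X$-coordinate of a curve of the form \eqref{eq:tate}, with coefficients $a_i'$ and with $P'=(0,0)$. The addition law gives
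\[
X(Q+P')+X(Q-P')=\frac{b_4'x+b_6'}{x^2},\qquad X(Q+P')X(Q-P')=-\frac{b_6'x+b_8'}{x^2},
\]
where $x=X(Q)$. Up to a factor, then, $F=x^2y^2-b_4'xy-b_6'(x+y)-b_8'$. Its Cayley cubic is
\[
\lambda\bigl(\lambda+\tfrac14b_4'\bigr)^2+\tfrac14b_8'\lambda+\tfrac1{16}b_6'^2 .
\]
Comparison with \eqref{eq:ai} gives $a_i=(a_3'/4)^ia_i'$, as required.
\end{proof}

\subsection{Conjugacy and symmetries}

An elliptic curve with a point of infinite order has no non-trivial automorphisms. For a QRT root, the isomorphism of Lemma~\ref{lem:cayley} between the generic fibres is therefore unique once the origins are matched, and so it is defined over $\C(\mu/\nu)$. The space of initial values is a rational elliptic surface, so \eqref{eq:tate} is not constant and hence is minimal. Thus $\varphi=\tau_P$ on the surface \eqref{eq:tate}.

The invariants of $\tau_P$ are the functions of $\mu/\nu$. A conjugacy between two QRT roots therefore preserves the fibrations. Up to a translation, it is an isomorphism of the triples $(J,O,P)$. Over the function field, the only changes of variables that preserve the shape \eqref{eq:tate} and the point $P$ are the scalings $a_i\mapsto\kappa^ia_i$. By minimality $\kappa$ is constant, and it can be absorbed into $\GL_2(\C)$.

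Hence isomorphisms of triples correspond bijectively to linear changes of $(\mu,\nu)$ that match the Cayley cubics. Taking both roots equal, and using the fact that translations commute, we get $\Sym(\varphi)=\MW\rtimes G$. This proves the first two statements of Theorem~\ref{thm:A}.

\subsection{Recognising QRT roots}

\begin{proposition}\label{prop:rec}
Let $P$ be a section of infinite order on a rational elliptic surface. Then $\tau_P$ is conjugate to a QRT root if and only if $[2P]\cdot O=0$.
\end{proposition}

\begin{proof}
On \eqref{eq:tate} we have $[2P]=(-a_2,\,a_1a_2-a_3)$, which is disjoint from $O$.

Conversely, suppose that $[2P]\cdot O=0$. Then $P\cdot O=0$, so we can move $P$ to $(0,0)$ and write the surface as $Y^2+a_3Y=X^3+a_2X^2+a_4X$. The coordinate $X([2P])=(a_4/a_3)^2-a_2$ is a form, so $a_3$ divides $a_4$. The substitution $Y\mapsto Y+(a_4/a_3)X$ now gives the shape \eqref{eq:tate}. Define $\chi$ by \eqref{eq:ai}.

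Every ternary cubic is the determinant of a symmetric matrix of linear forms. This is classical \cite{Be}, and it is easily checked. A reducible cubic is $\ell_0(\ell_1\ell_2-\ell_3^2)$ for some linear forms $\ell_i$. An irreducible one is equivalent to
\[
\ell_1^3+a\ell_1^2\ell_3+b\ell_1\ell_3^2-\ell_2^2\ell_3=
\det\begin{pmatrix}\ell_3&0&\ell_1\\0&-\ell_1&\ell_2\\\ell_1&\ell_2&-a\ell_1-b\ell_3\end{pmatrix}.
\]
So $-4\chi=\det(\lambda C+\mu C_0+\nu C_1)$ with symmetric matrices, and $\det C=-4$. After a congruence of determinant $\pm1$ we have $C=[(x-y)^2]$.

The matrices $C_0,C_1$ are independent because the surface is not constant. They define a symmetric pencil with Cayley cubic $\chi$, whose general member is smooth because $\Delta\ne0$. By Lemma~\ref{lem:cayley} its root has infinite order, and by the preceding subsection it is conjugate to $\tau_P$.
\end{proof}

\section{QRT maps and roots as quasi-translations}\label{sec:weyl}

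Let $P$ be a section of infinite order with $P\cdot O=0$. Then $\alpha=P-O-\delta$ is a root of $L$, and $\tau_P$ acts on $\Pic(J)$ as $w=t_\alpha u$ with $u\in W(T)$. We attach to $w$ a Dynkin diagram with a marked node.

\subsection{The signature}

The next lemma follows the idea of the reduction to superbasic elements in affine Weyl groups, for which see \cite{HN}.

\begin{lemma}\label{lem:sig}
There are a root subsystem $M=A_{l_1-1}+\dots+A_{l_p-1}$ of $T$ and integers $j_i$, coprime to $l_i$ and with $1\le j_i\le l_i/2$, with the following properties.
\begin{enumerate}
\item[(i)] The element $u$ is trivial on $M^\perp$. On a component of $M$ with simple roots $\theta_1,\dots,\theta_{l-1}$, put $\theta_0=\delta-\sum_{a\geq1}\theta_a$. Then $w(\theta_a)=\theta_{a+j}$, with indices modulo $l$.
\item[(ii)] We have $(\alpha,\theta_j)=-1$, and $(\alpha,\theta_a)=0$ for the other $a\geq1$.
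\item[(iii)] With $d=\sum j_i$, we have
\begin{equation}\label{eq:h}
\hat h(P)=|v|^2=2-d+\sum_i\frac{j_i^2}{l_i},\qquad [2P]\cdot O=3-d .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the set of roots of $T$ orthogonal to the fixed space of $u$. By Steinberg's theorem, $u\in W(M)$. Hence $M$ spans the orthogonal complement of that fixed space.

The effective classes among the affine roots $\beta+c\delta$, with $\beta\in M$, form a positive system, which $w$ preserves. So $w$ permutes the simple affine roots of each component of $M$. The permutation is transitive, because $u$ has no fixed vector in the span of $M$. Only affine diagrams of type $A$ have a transitive automorphism, and such an automorphism is a rotation by some $j$ coprime to $l$. Reversing the numbering if necessary, we get $j\le l/2$. This proves (i).

The class $O$ meets $\theta_0$ once and is orthogonal to the other $\theta_a$. So $P=w(O)$ meets $\theta_j$ once and is orthogonal to the others. This gives (ii).

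A power of $w$ fixes all fibre components, so $v\perp T$. Also $\alpha-v$ lies in the span of $M$. Hence $|v|^2=\hat h(P)$.

On a component of $M$, write $\theta_a=e_a-e_{a+1}$ modulo $\delta$. The projection of $\alpha$ to this component is that of $-(e_1+\dots+e_j)$, and has squared length $j(l-j)/l$. This gives the first formula. Since $u(e_a)=e_{a+j}$ and $2j\le l$, the component contributes $2j$ to $|\alpha-u\alpha|^2$. So $|\alpha+u\alpha|^2=8-2d$. Finally $[2P]=w^2(O)=t_{\alpha+u\alpha}(O)$, whence $[2P]\cdot O=\tfrac12|\alpha+u\alpha|^2-1=3-d$.
\end{proof}

We call the list of pairs $(l_i,j_i)$ the \emph{signature}. We write a pair as $l_j$, or simply as $l$ when $j=1$. The order of the quasi-translation is $N=\operatorname{lcm}(l_i)$.

Since $v\ne0$, the root $\alpha$ and the simple roots of $M$ are independent. By (ii) they form a base of an irreducible subsystem $R\subset E_8$. By (i), this base with its marked node $\alpha$ determines $w$.

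\subsection{The conjugacy classes}

The signature satisfies $d\le3$, $\sum(l_i-1)\le7$ and $\hat h(P)>0$. These conditions leave $36$ possibilities:
\begin{itemize}
\item $d=0$: the empty signature, with $R=A_1$;
\item $d=1$: the seven signatures $(l)$ with $2\le l\le8$, for which $R=A_l$;
\item $d=2$: the twelve signatures $(l,l')$ with $2\le l\le l'$ and $l+l'\le9$, for which $R=A_{l+l'-1}$, and the signatures $(5_2)$ and $(7_2)$, for which $R=D_5$ and $D_7$;
\item $d=3$: the fourteen signatures in Table~\ref{tab:roots}.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
Signature&$R$&$\hat h(P)$&Order $N$&$\Lambda=R^\perp$&Type of $W_0$\\
\midrule
$(2,2,2)$&$D_4$&$1/2$&$2$&$D_4$&$F_4$\\
$(2,2,3)$&$D_5$&$1/3$&$6$&$A_3$&$C_3$\\
$(2,2,4)$&$D_6$&$1/4$&$4$&$2A_1$&$C_2$\\
$(2,2,5)$&$D_7$&$1/5$&$10$&$\langle4\rangle$&$A_1$\\
$(2,2,6)$&$D_8$&$1/6$&$6$&$0$&--\\
$(2,3,3)$&$E_6$&$1/6$&$6$&$A_2$&$G_2$\\
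$(2,3,4)$&$E_7$&$1/12$&$12$&$A_1$&$A_1$\\
$(2,3,5)$&$E_8$&$1/30$&$30$&$0$&--\\
$(2,5_2)$&$E_6$&$3/10$&$10$&$A_2$&$A_2$\\
$(3,5_2)$&$E_7$&$2/15$&$15$&$A_1$&$A_1$\\
$(4,5_2)$&$E_8$&$1/20$&$20$&$0$&--\\
$(2,7_2)$&$E_8$&$1/14$&$14$&$0$&--\\
$(7_3)$&$E_7$&$2/7$&$7$&$A_1$&$A_1$\\
$(8_3)$&$E_8$&$1/8$&$8$&$0$&--\\
\bottomrule
\end{tabular}
\medskip
\caption{The $14$ classes of QRT roots. The last two columns are explained in Proposition~\ref{prop:cent}.}
\label{tab:roots}
\end{table}

The signature and the $W(E_8)$-orbit of $R$ determine the conjugacy class of $w$. To see this, note that two bases of $R$ are conjugate under $W(R)$, so only diagram automorphisms need attention. If $R$ is of type $D_{2n}$, then $\alpha$ is the branch node, so they fix $\alpha$ and do not change $w$. Otherwise a non-trivial diagram automorphism is minus the longest element of $W(R)$, and it is induced by $W(E_8)$, which contains $-1$.

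The type $A_7$, which has two orbits, occurs for the signatures $(7)$, $(2,6)$, $(3,5)$ and $(4,4)$. So there are at most $36+4=40$ classes.

These classes are distinct. The characteristic polynomial of $u$ determines the $l_i$. At most one $l_i$ exceeds $4$, so at most one $j_i$ can exceed $1$, and it is then determined by $|v|^2$. The span of $R$ is $(u-1)L\otimes\Q+\Q v$, and the roots that it contains distinguish the two orbits of type $A_7$.

All $40$ classes occur. Given a marked base, $M$ has at most three components. So there is a surface $J$ for which the simple roots of $M$ are the fibre components not meeting $O$. Let $P$ be the section corresponding to $\alpha\in L/T$. The classes $P$ and $O+\alpha+\delta$ agree modulo $T+\Z\delta$. In each reducible fibre, each of them meets one component once and is orthogonal to the others. Distinct components give distinct classes in $T^*/T$, so they meet the same component. Their difference is therefore a multiple of $\delta$, and it vanishes because both have self-intersection $-1$. Thus $P\cdot O=0$, and $\tau_P$ has the given marked base.

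By Proposition~\ref{prop:rec} and \eqref{eq:h}, $\tau_P$ is conjugate to a QRT root exactly when $d=3$.

\subsection{The centraliser in the Weyl group}

Let $\Lambda$ be the orthogonal complement of $R$ in $L$.

\begin{proposition}\label{prop:cent}
For a QRT root, the centraliser of $w$ in $W(E_8^{(1)})$ acts on $\Lambda+\Z\delta$ as the (possibly extended) affine Weyl group $\Lambda^*\rtimes W_0$, with $W_0$ as in Table~\ref{tab:roots}. The kernel of this action contains $\langle w\rangle$ with finite index.
\end{proposition}

\begin{proof}
If $t_bg$ commutes with $w$, then $g$ commutes with $u$ and fixes $v$. So $g$ preserves the span of $R$ and the lattice $\Lambda$, and the image of the centraliser lies in $\Lambda^*\rtimes O(\Lambda)$.

On a surface with $T=M$, all Mordell--Weil translations commute with $w$. Their linear parts are trivial on $\Lambda$, and their translation parts run through $L/M$. Since $L$ projects onto $\Lambda^*$, the image contains $\Lambda^*$.

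Reflections in roots of $\Lambda$ commute with $w$. So does any element of $W(E_8)$ that permutes the base of $R$ and fixes $\alpha$. For $(2,2,c)$ with $c\le5$, and for $(2,3,3)$, these permutations induce all isometries of the discriminant form $R^*/R\cong\Lambda^*/\Lambda$. They extend to $L$ by gluing, and together with the reflections they give $W_0=O(\Lambda)$. For $R=E_7$, the reflection alone gives $O(\Lambda)$.

For $(2,5_2)$, the vector $v$ is a multiple of the fundamental weight dual to $\alpha$, which generates $R^*/R$. So $g$ is trivial on $\Lambda^*/\Lambda$, and $W_0=W(A_2)$.

Finally, the translations in the kernel are the $t_b$ with $b\in L\cap\Q v$. They have finite index in the kernel and include $w^N$.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}.

\section{The symmetry group of a Halphen twist}\label{sec:sym}

Let $f\in\Aut(B)$ be a Halphen twist, and let $\gamma$ be its image in $\Gamma$. The group $\MW$ has positive rank. Otherwise the fibre components would span $\delta^\perp\otimes\Q$, and a power of $f$ would act trivially on $\delta^\perp$, hence on $\Pic(B)$. By \eqref{eq:rank} there are at least three singular fibres, so $\Gamma$ is finite.

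The image of $f^k$ in $\Gamma$ is a scalar. An automorphism lying over a scalar other than $I$ has finite order. Therefore $\gamma^k=I$, and $f^k=\tau_Q$ with $Q$ of infinite order.

A birational map that commutes with $f$, or reverses it, preserves the field of invariants of $\tau_Q$, and so belongs to $\Aut(B)$. Its image in $\Gamma$ sends $Q$ to $Q$ or to $-Q$, respectively. The stabiliser $\Gamma_Q$ contains no scalar other than $I$, because such a scalar fixes only torsion sections. So $\Gamma_Q$ acts faithfully on the base, and \eqref{eq:aut} gives
\begin{equation}\label{eq:sym}
1\to\MW^\gamma\to\Sym(f)\to G(f)\to1,\qquad \gamma\in G(f)\subset\Gamma_Q\cap\Gamma_\xi .
\end{equation}
If $f=\tau_Q$, then $G(f)=\Gamma_Q\cap\Gamma_\xi$.

\subsection{Groups fixing a section of infinite order}

Consider a cyclic subgroup of $\Gamma$ of order $n\ge2$ with no scalar other than $I$. In suitable coordinates it is generated by
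\[
A=\operatorname{diag}(\zeta^{j+1},\zeta^{j}),\qquad \zeta=e^{2\pi \mathrm i/n},\quad 0\le j<n.
\]
We attach to it the interval $\mathcal I=[j/n,(j+1)/n]$. Exchanging $\mu$ and $\nu$ reflects $\mathcal I$ about $1/2$, so we may assume that its midpoint is at most $1/2$. The eigenvalues of $A$ at the two fixed points on the base are $e^{2\pi\mathrm ie}$, where $e$ runs over the endpoints of $\mathcal I$.

\begin{lemma}\label{lem:cyc}
If $A$ fixes a section of infinite order, then $\mathcal I$ is one of the fourteen intervals in Table~\ref{tab:int}, and the rank of $\MW^A$ is at most the number $r$ given there. Conversely, for each of these intervals, general $A$-invariant forms $g_2,g_3$ define a rational elliptic surface on which $A$ fixes a section of infinite order. Its fibre at an endpoint with denominator $1$, $2$, $3$ or $4$ is smooth.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{cccc@{\qquad}cccc}
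\toprule
$n$&$\mathcal I$&$r$&$m\ge2$&$n$&$\mathcal I$&$r$&$m\ge2$\\
\midrule
2&$[0,1/2]$&4&all&6&$[1/3,1/2]$&2&$2,3$\\
3&$[0,1/3]$&2&all&7&$[1/7,2/7]$&1&none\\
3&$[1/3,2/3]$&4&$3$&8&$[1/8,1/4]$&1&$2$\\
4&$[0,1/4]$&1&all&8&$[1/4,3/8]$&1&$2$\\
4&$[1/4,1/2]$&3&$2$&9&$[2/9,1/3]$&1&$3$\\
5&$[1/5,2/5]$&1&none&12&$[1/6,1/4]$&1&$2$\\
6&$[1/6,1/3]$&2&$3$&12&$[1/4,1/3]$&1&$2,3$\\
\bottomrule
\end{tabular}
\medskip
\caption{Cyclic groups fixing a section of infinite order. The last column lists the indices allowed by \eqref{eq:loc} at an endpoint.}
\label{tab:int}
\end{table}

\begin{proof}
The monomial $\mu^i\nu^{D-i}$ is invariant exactly when $i+jD=ne$ for an integer $e$. The condition $0\le i\le D$ then reads $e/D\in\mathcal I$.

Put $z=\mu/\nu$. The functions $\sigma=z^n$, $X'=z^{2j}X/\nu^2$ and $Y'=z^{3j}Y/\nu^3$ are invariant. So $\MW^A$ is the Mordell--Weil group of the quotient
\[
J':\quad Y'^2=X'^3+p(\sigma)X'+q(\sigma),
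\]
where $p$ involves only the $\sigma^e$ with $e/4\in\mathcal I$, and $q$ only those with $e/6\in\mathcal I$. Since $J$ is not constant, $J'$ is a rational elliptic surface.

Let $e_-$ and $e_+$ be the least and the greatest element of
\[
\mathcal I\cap\{0,\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34\}.
\]
The discriminant $\Delta'$ of $J'$ involves only the $\sigma^e$ with $12e_-\le e\le12e_+$. At every point, $c_\sigma\le2$ and $c_\sigma\le\operatorname{ord}\Delta'$. So \eqref{eq:rank} bounds the rank by
\[
r=12(e_+-e_-)\ \text{ if } e_->0,\qquad r=12e_+-2\ \text{ if } e_-=0 .
\]
If $r>0$, then $\mathcal I$ contains $[\frac16,\frac14]$, $[\frac14,\frac13]$ or $[\frac13,\frac12]$. In particular $n\le12$, and listing the possibilities gives the table.

For the converse, take general $p$ and $q$. The fibre of $J'$ at $\sigma=\infty$ is additive. If $e_->0$, so is the fibre at $\sigma=0$, and $\Delta'$ has a non-zero root because $e_-<e_+$. If $e_-=0$, then $\Delta'$ has at least three distinct non-zero roots, since this holds for $p=\sigma$, $q=1$. In both cases \eqref{eq:rank} gives positive rank. A non-zero root of $\Delta'$ gives singular fibres on $J$, so $J$ is not constant.

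At an endpoint with denominator at most $4$, the monomial of $g_2$ or $g_3$ that does not vanish there is invariant. So the fibre there is smooth for general coefficients.
\end{proof}

\begin{lemma}\label{lem:fin}
If $Q$ has infinite order, then $\Gamma_Q$ is cyclic with order in $\mathcal N_1$, or isomorphic to $S_3$.
\end{lemma}

\begin{proof}
A Klein four-group in $\GL_2(\C)$ contains $-I$. So $\Gamma_Q$ is a finite subgroup of $\mathrm{PGL}_2(\C)$ without Klein subgroups. It is thus cyclic, or dihedral of order $2n$ with $n\ge3$ odd. In the dihedral case, the generator $A$ of the rotation subgroup is conjugate to $A^{-1}$. Then $\det A=1$, so $\mathcal I$ is symmetric about $1/2$, and Table~\ref{tab:int} gives $n=3$.
\end{proof}

\subsection{The groups of QRT roots and QRT maps}

For a QRT root, $G=\Gamma_P$ fixes $a_2$ and $a_3$. Both are non-zero, since $a_3=0$ makes \eqref{eq:tate} singular and $a_2=0$ gives $3P=0$.

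Suppose that $G$ is cyclic, and diagonalise it. It fixes every monomial $\mu^i\nu^{2-i}$ of $a_2$ and every monomial $\mu^{i'}\nu^{3-i'}$ of $a_3$. If $3i\ne2i'$ for some such pair, then $|G|$ divides $|3i-2i'|\in\{1,2,3,4,6\}$. Otherwise $a_2$ and $a_3$ are multiples of powers of the same variable. Then $a_1$ involves the other variable, because the surface is not constant, and $G$ is trivial.

All six groups occur with $a_1=0$:
\[
\begin{array}{c|cccccc}
G&1&\Z_2&\Z_3&\Z_4&\Z_6&S_3\\\hline
a_2&\mu\nu&\mu^2&\mu\nu&\mu^2&\mu^2&\mu\nu\\
a_3&\mu^2\nu&\mu^2\nu&\mu^3&\mu\nu^2&\nu^3&\mu^3+\nu^3
\end{array}
\]
We must check that $P$ has infinite order. In the $\Z_6$ example the only reducible fibre is of type $I_6$, so $\hat h(P)\ge2-\frac32>0$. When $a_1=0$, the geometric generic fibre with its point $P$ depends only on $a_2^3/a_3^2$. So $P$ has infinite order whenever this ratio is non-constant, as it is in every column. Proposition~\ref{prop:rec} now provides the QRT roots, and they are also conjugate to QRT maps.

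For a QRT map $\tau_P$ we have $\Sym(\tau_P)=\MW\rtimes\Gamma_P$, and Lemma~\ref{lem:fin} applies. The group $\Z_7$ is impossible. The interval $[\frac17,\frac27]$ admits no invariant forms of degree $2$ or $3$, so $P=(0,0)$ and $g_3=0$. But then $g_2$ is a monomial, and \eqref{eq:rank} gives rank zero.

The remaining groups arise from $P=(0,0)$ on
\begin{equation}\label{eq:mono}
Y^2+a_3Y=X^3+a_4X,\qquad
\begin{array}{c|cccc}
G&\Z_5&\Z_8&\Z_9&\Z_{12}\\\hline
a_3&\mu\nu^2&\mu\nu^2&\nu^3&\nu^3\\
a_4&\mu^3\nu&\mu^4&\mu^3\nu&\mu^4
\end{array}
\end{equation}
where $\Delta=-64a_4^3-27a_3^4$. The last surface has twelve nodal fibres, so $\MW\cong\Z^8$ and $P$ has infinite order. The same then holds for $P$ on the others, since $a_4^3/a_3^4$ is non-constant. In each case the diagonal matrices fixing $a_3$ and $a_4$ form the stated group, which is maximal among those in Lemma~\ref{lem:fin}. Theorem~\ref{thm:A} is proved.

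\subsection{Types and symmetry groups}

We prove parts (a) and (b) of Theorem~\ref{thm:C}. By \eqref{eq:sym} and Lemma~\ref{lem:fin}, $G(f)$ is cyclic with order in $\mathcal N_1$, or it is $S_3$. The element $\gamma$ is central in $G(f)$, so $k=1$ in the second case.

If $m\ge2$, then $G(f)$ fixes the point of the multiple fibre, so it is cyclic. By \eqref{eq:loc} and Table~\ref{tab:int}, its order lies in $\mathcal N_m$. Each $\mathcal N_m$ is closed under taking divisors, so $k\in\mathcal N_m$. The rank bounds follow from \eqref{eq:sym} and Lemma~\ref{lem:cyc}.

Conversely, let $n\in\mathcal N_m$ with $n\geq2$. Take a general surface for an interval of length $1/n$ that allows the index $m$, and an $A$-invariant section $P$ of infinite order. If $m\geq2$, place an $A$-invariant local invariant of order $m$ at a suitable endpoint. By \eqref{eq:aut}, $A$ lifts to some $\hat A\in\Aut(B)$, and $\hat A^n=\tau_{P'}$ for some section $P'$. Then
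\[
(\tau_{P}^{\,c}\hat A)^n=\tau_{P'+ncP}
\]
has infinite order for all but at most one integer $c$. This gives twists of type $(m,n)$. Type $(m,1)$ is given by translations, so (a) holds.

We next realise each group as $G(\tau_P)$. For $m=1$, only $\Z_7$ is not covered by Theorem~\ref{thm:A}. It occurs by Lemma~\ref{lem:cyc}, and it is maximal by Lemma~\ref{lem:fin}.

For $m\geq2$ and $n=1$, put the multiple fibre at a point fixed by no non-scalar element of $\Gamma$. For $n\ge2$ use the construction above, with the interval $[0,1/n]$ if $n\le4$ and $[\frac13,\frac12]$ if $n=6$. We claim that for every $A$-invariant $Q$ of infinite order,
\begin{equation}\label{eq:exact}
\text{the stabiliser in $\Gamma_Q$ of either fixed point of $A$ is $\langle A\rangle$.}
\end{equation}
This stabiliser is cyclic and contains $A$, so it is diagonal. For $n\le6$, one of $g_2,g_3$ contains two monomials with ratio $(\mu/\nu)^n$, so its order divides $n$. For $n=8,9,12$, no proper multiple of $n$ lies in $\mathcal N_1$. This proves \eqref{eq:exact}, and hence $G(\tau_P)=\langle A\rangle$.

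The last surface in \eqref{eq:mono} has $\Sym(\tau_P)=\Z^8\rtimes\Z_{12}$. The action on $\Z^8$ is faithful, because a non-trivial element fixes a sublattice of rank at most $4$. So every abelian subgroup of finite index lies in $\Z^8$. The bound $12$ is therefore optimal, and (b) is proved.

\subsection{Reversibility}

Let $\rho$ reverse $f$, and let $A'$ be its image in $\Gamma$. Then $A'\gamma A'^{-1}=\gamma^{-1}$. If $k\ge3$, then $A'$ exchanges the two eigenlines of $\gamma$. So $\det\gamma=1$, and the interval of $\gamma$ is $[\frac13,\frac23]$. Moreover $\gamma$ and $A'$ have no common fixed point on the base, so $m=1$. Thus a reversible twist has $k\le2$ or type $(1,3)$.

\emph{Types in which every twist is reversible.} If $m\le2$, then $-I$ fixes $\xi$, and any lift of it reverses all translations. This settles $(1,1)$ and $(2,1)$. A twist $f=\tau_P\gamma$ of type $(1,2)$ is the product of the involutions $\tau_P\circ(-I)$ and $-\gamma$, so it is reversible.

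\emph{Reversible examples in the other types.} For $(1,3)$, take $\Gamma_P\cong S_3$, generated by $\gamma$ of order three and an involution $A'$. Then $-A'$ reverses $\tau_P\gamma$.

For $(m,1)$ and $(m,2)$, take a general surface for the interval $[\frac14,\frac12]$, so that $A=\operatorname{diag}(-1,\mathrm i)$. Let $P$ be an $A$-invariant section of infinite order. The matrix $-A$ has order four, has no scalar power other than $I$, and acts trivially on the smooth fibre at $\nu=0$. So the quotient of $J$ by $\langle-A\rangle$ is a rational elliptic surface with a smooth fibre at that branch point.

Take a torsor under this quotient with a single local invariant, of order $4m$, at that point. Its pull-back is a Halphen surface of index $m$ with an automorphism $\rho$ of order four lying over $-A$. Since $-A$ sends $P$ to $-P$, the map $\rho$ reverses both $\tau_P$ and $\tau_P\rho^2$. These have types $(m,1)$ and $(m,2)$.

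\emph{Irreversible examples.} For $(1,3)$, use the interval $[0,\frac13]$. For $(m,1)$ with $m\ge3$, take $J$ with non-constant $j$-invariant, and put the multiple fibre at a point fixed by no non-scalar element of $\Gamma$. Then $\Gamma_\xi$ is trivial, so $\Aut(B)$ is abelian and contains no reversor.

For $(m,2)$ with $m\ge2$, take a general surface for $[0,\frac12]$, put the multiple fibre at the endpoint $0$, and let $f$ lie over $A$. Suppose that $\rho$ reverses $f$, with image $A'$. Then $-A'\in\Gamma_Q$ fixes the point of the multiple fibre, so $A'\in\{-I,-A\}$ by \eqref{eq:exact}. Replacing $\rho$ by $\rho f$ if necessary, we may assume that $A'=-I$. Then $\rho$ is an involution, and so is $\rho f$, which lies over $-A$.

The generic fibre of $B$ descends along $\rho f$ to a torsor under the quotient of $J$ by $\langle-A\rangle$. At the endpoint $0$, the matrix $-A$ acts as $-1$ on a smooth fibre, so the quotient has an additive fibre there. The descended torsor is therefore locally trivial at that point, and so is $B$. This contradicts $m\geq2$, and (c) is proved.

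\subsection{Orders of the quasi-translations}

The linear part of a twist fixes $v\ne0$. So its order is that of an integer matrix of size at most $7$. By the crystallographic restriction, it is one of the numbers in (d). Each of these divides one of $14$, $18$, $20$, $24$, $30$. Powers of twists are twists, so it suffices to realise these five orders. The orders $14$, $20$ and $30$ appear in Table~\ref{tab:roots}.

For $18$ and $24$, take $f=\tau_PA$ on the surfaces \eqref{eq:mono} with groups $\langle A\rangle=\Z_9$ and $\Z_8$. Their discriminants are proportional to
\[
\nu^3(64\mu^9+27\nu^9)\qquad\text{and}\qquad\mu^4(64\mu^8+27\nu^8).
\]
So each has one reducible fibre, of type $III$ and $IV$ respectively, and the ranks are $7$ and $6$.

The linear part of $f$ acts on $\MW\otimes\Q$ as $A$. Non-trivial powers of $A$ fix subspaces of dimension at most $4$. Hence $A$ has an eigenvalue of order $9$, respectively $8$.

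The section $P$ passes through the cusp of the Weierstrass fibre, so it meets a non-identity component. Since $A$ fixes $O$ and $P$, it fixes every component of that fibre, and $f$ permutes them cyclically. This gives a further eigenvalue of order $2$, respectively $3$. The orders are therefore $18$ and $24$, and the proof of Theorem~\ref{thm:C} is complete.

\section{The maps $\varphi_1$, $\varphi_2$ and $\psi_s$}\label{sec:ex}

We now apply the general results to the maps of \cite{GS}. The singular fibres of \eqref{eq:tate} can be read off from \eqref{eq:disc} and the following rules. At a zero of $a_3$, the section $P$ passes through the singular point, and the fibre is multiplicative exactly when $b_2=\partial_\lambda\chi|_{\lambda=0}$ is non-zero. Where $a_3\ne0$, the substitution $X=a_3/\lambda$ shows that the fibre is additive exactly when $\chi$ has a triple root.

If $a_3$ has three distinct zeros, each of them contributes exactly $1$ to $d=3$. So if their fibres are $I_a$, $I_b$, $I_c$, the signature is $(a,b,c)$.

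\subsection{The map $\varphi_1$}

The pencil is $F=\mu\,(2(x-y)^2-1)+\nu\,xy(xy-1)$. We find
\[
\chi=(\lambda+2\mu)\Bigl[\bigl(\lambda+2\mu+\tfrac14\nu\bigr)^2+\tfrac14\mu\nu\Bigr],
\]
so that
\[
a_3\propto\mu(4\mu+\nu)(16\mu+\nu),\qquad
\Delta\propto\mu^3(4\mu+\nu)^4(16\mu+\nu)^2\nu^3 .
\]
The fibres are $I_3$, $I_4$, $I_2$ and $III$. The signature is $(2,3,4)$, and $\hat h(P)=1/12$. The four fibres have different types, so $G$ is trivial.

By entry 59 of the Oguiso--Shioda table, $\MW=\langle1/12\rangle\oplus\Z_2$. Hence $\Sym(\varphi_1)\cong\Z\times\Z_2$. It is generated by $\varphi_1$ and $(x,y)\mapsto(-x,-y)$.

\subsection{The maps $\psi_s$ and $\varphi_2$}

The map $\psi_s$ is the root of the pencil
\begin{equation}\label{eq:ps}
\begin{aligned}
F={}&\mu\,\bigl(x^2y^2-2xy(x+y)+4(x^2+y^2)-2xy-2(x+y)+1\bigr)\\
&+\nu\,\bigl((s-1)x^2y^2+s(x^2+y^2)+1\bigr).
\end{aligned}
\end{equation}
Put $\kappa=s^2-s+1$, $\eta=\lambda+3\mu+s\nu$ and $q=27\mu^2+9s\mu\nu+\kappa\nu^2$. Then
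\[
\chi=\eta^2(\eta-s\nu)-\tfrac34s\mu\nu\eta+\tfrac14\kappa\nu^2(\eta+\mu),
\]
and
\[
a_3\propto(4\mu+s\nu)\,q,\qquad
\Delta\propto(4\mu+s\nu)^2q^3\,\nu^3\bigl(s^3\mu+(s-1)\kappa\nu\bigr).
\]
For $s=0$, the zeros of $a_3$ are distinct and $b_2=27\mu^2+\frac14\nu^2$ does not vanish at them. The same then holds for general $s$. So these fibres are $I_2,I_3,I_3$, the signature is $(2,3,3)$, and $\hat h(P)=1/6$.

For general $s$, the other singular fibres are $III$ and $I_1$. Three fibres are the only ones of their type, so $G$ is trivial. Entry 40 of the table gives $\Sym(\psi_s)=\MW\cong\Z^2$.

For $s=0$, the only other singular fibre is of type $IV$, at $\nu=0$. Entry 61 gives $\MW=\Z P\oplus\Z_3$. The group $G$ fixes $\mu=0$ and $\nu=0$ and permutes the zeros of $q$, so $|G|\le2$. The change $\nu\mapsto-\nu$ preserves $\chi$, so $G\cong\Z_2$. On the base it is induced by the symmetry $(x,y)\mapsto(1/x,1/y)$.

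At $\nu=0$ the discriminant of the quotient surface vanishes to order $2$, and the fibre is of type $II$. So the quotient has no torsion sections, and $G$ acts on $\Z_3$ by inversion. Thus $\Sym(\varphi_2)\cong\Z\times S_3$, which completes the proof of Theorem~\ref{thm:D}.

\begin{remark}
On the orthogonal complement of a fibre, the part of the signature that belongs to this fibre drops out. For $\varphi_1$ and its fibre $I_3$ we obtain order $4$, with a translation of squared length $4^2/12=4/3$. For $\varphi_2$, $\psi_s$ and their fibre $I_2$ we obtain order $3$ and squared length $3^2/6=3/2$. These are the values found in \cite{GS}.
\end{remark}

\section{Conclusion}\label{sec:con}

The birational conjugacy class of a QRT root, its symmetry group and its singular fibres can all be read from one ternary cubic. Its action on the Picard group is described by one of fourteen marked Dynkin diagrams. Non-simply laced centralisers appear when the marked diagram has a symmetry and its orthogonal complement has rank at least two. In particular, the class $(2,2,2)$ has type $F_4^{(1)}$, and the class of $\varphi_2$ has type $G_2^{(1)}$.

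Outside the QRT family, the possibilities for a map with quadratic degree growth are governed by the fourteen intervals of Table~\ref{tab:int}. We have found all quasi-translation orders of such maps, but we have listed the conjugacy classes in $W(E_8^{(1)})$ only for QRT maps. Extending that list to twists that permute the fibres is a natural next step. We have also not discussed deautonomisation, for which we refer to \cite{CDT}.

\end{document}
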